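\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}
\title{Random Order Is Harder than I.I.D.\ for Any Number of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-unit prophet inequality, a gambler sees independent offers one at a time, may accept $k$ of them, and is compared with the sum of the $k$ largest. We compare two standard versions of this problem. In the first, the offers are identically distributed. In the second, the prophet secretary problem, they have arbitrary distributions and arrive in random order. For one unit, the second version is known to be strictly harder. For static thresholds, the two versions have the same guarantee for every $k$.

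We show that the optimal competitive ratios of the two versions differ for every $k$. Instances with only two distinct distributions already fall below the i.i.d.\ constant. The proof computes neither constant and uses no numerical estimates. It starts from a worst i.i.d.\ instance and makes it strictly worse.
\end{abstract}

\section{Introduction}
A seller owns $k$ identical units and meets buyers one after the other. Each buyer makes an offer, drawn independently from a known distribution, and the seller must accept or decline it on the spot. A prophet inequality bounds the ratio between the expected reward of this seller, called the gambler, and the expected sum of the $k$ largest offers.

The ratio depends on how buyers arrive. The most favorable standard assumption is that the offers are i.i.d. A weaker one is that they come from different distributions but arrive in uniformly random order. This is the \emph{prophet secretary} problem. A random order makes all positions look alike, so one may hope that it is as good as identical distributions.

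For $k=1$ this hope is false~\cite{CSZ}. For larger $k$ the known evidence points the other way. The best guarantee of a static threshold is $1-e^{-k}k^k/k!$ in both models~\cite{AM,JMZ}, and a single unusual buyer matters less as the supply grows. To our knowledge, it was not known for any $k\ge2$ whether the optimal ratios of the two models coincide. We prove that they never do.

\subsection{Related Work}
For one unit and a fixed order, the optimal ratio is $1/2$~\cite{KS}. For i.i.d.\ offers it is about $0.745$, by work of Hill and Kertz~\cite{HK}, Kertz~\cite{Kertz} and Correa et al.~\cite{CFHOV}. The same constant was recently shown to hold when the gambler may choose the order~\cite{PT,Li,SinghalFree}.

Esfandiari et al.~\cite{EHLM} introduced the prophet secretary problem. Correa, Saona and Ziliotto~\cite{CSZ} separated it from the i.i.d.\ problem with an upper bound of $\sqrt3-1$. Bubna and Chiplunkar~\cite{BC} lowered the bound to $0.7254$, even for a gambler who is told the order, and Giambartolomei et al.~\cite{GMS} lowered it to $0.7235$. Singhal~\cite{Singhal} determined the sharp constant $0.72263\ldots$. All of these results concern $k=1$, and each yields the separation by comparing a numerical bound with $0.745$.

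For $k$ units in a fixed order, see Alaei~\cite{Alaei}. Arnosti and Ma~\cite{AM} settled static thresholds in random order. For adaptive policies and i.i.d.\ offers, Jiang, Ma and Zhang~\cite{JMZ} evaluated the tight ratio numerically for small $k$. Brustle et al.~\cite{BPV} and Molina et al.~\cite{MGLP} analyzed it through systems of differential equations. We know of no earlier upper bound for $k$-unit prophet secretary, $k\ge2$, other than the one inherited from i.i.d.\ instances.

Our proof uses several existing ideas. Hill and Kertz~\cite{HK} build extremal distributions by moving mass into a rare, very large prize. Singhal~\cite{Singhal}, for one unit, enlarges the class of instances by a Poisson stream and a running reward, and then studies a game that attains the infimum. He also observes that replacing an offer by a Poisson stream with the same maximum can help the gambler. We use this framework, and we apply the observation in reverse. The threshold recursions in Section~\ref{sec:structure} are those of Derman, Lieberman and Ross~\cite{DLR} and Gallego and van Ryzin~\cite{GvR}. We prove the properties of them that we need.

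\subsection{Our Contribution}
We show that, for every $k$, the optimal ratio in random order is strictly smaller than the optimal ratio for i.i.d.\ offers. As no formula for the i.i.d.\ constant is available for general $k$, we do not compare numbers. We modify a worst i.i.d.\ instance, in one of two ways.

For a very large number of offers, the instance is close to a Poisson stream. We take a narrow band of very low quantiles and bundle it into a single offer, its maximum. The prophet hardly notices, since he almost never needs two offers from this band. The gambler wants such offers only in a short window before the deadline. There she depends on their arrival rate, and bundling reduces that rate. This part of the result holds even if she is told the order in advance.

For a fixed number of offers, a worst instance contains a rare large prize. We move part of this prize to many new offers that are otherwise worthless. An offer cannot use up the last unit before it has itself arrived, but it can do so before one of the new offers arrives. Hence the gambler collects the prize less often.

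\section{The Model}
Fix $k\ge1$. All constants may depend on $k$. An \emph{instance} $I$ is a finite family of independent, nonnegative, integrable random variables, the \emph{offers}, not all almost surely zero. They arrive in uniformly random order. The gambler knows the distributions and sees the label and value of each arriving offer. She accepts at most $k$ offers, irrevocably, and may randomize. Let $\Alg(I)$ be her optimal expected reward, and let $\Opt(I)$ be the expected sum of the $k$ largest offers.

Let $\rho_k$ be the infimum of $\Alg(I)/\Opt(I)$ over all instances, and $\rho_k'$ the infimum over instances with at most two distinct distributions. Let $\gamma_{k,n}$ be the infimum over instances with $n$ i.i.d.\ offers, and put $\gamma_k=\inf_n\gamma_{k,n}$.

\begin{theorem}\label{thm:main}
For every $k\ge1$, we have $\rho_k\le\rho_k'<\gamma_k$.
\end{theorem}

We will work with limits of instances. A \emph{game} is played on the time interval $[0,1]$ and has three independent ingredients.
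\begin{itemize}
\item There are $n\ge0$ i.i.d.\ \emph{individual offers} with independent uniform arrival times. Each pays a \emph{bonus} $b\ge0$ if it arrives while a unit is unsold, whether or not it is accepted.
\item There is a \emph{stream}, a Poisson process of unit intensity on $[0,1]\times(0,\infty)$. A point $(t,u)$ is an offer of value $v(u)$ at time $t$. The function $v\ge0$ is non-increasing and integrable, and we call $u$ the \emph{index} of the point.
\item A \emph{running reward} is paid at rate $H\ge0$ as long as a unit is unsold.
\end{itemize}
The benchmark $\Opt(\G)$ of a game $\G$ is $nb+H$ plus the expected sum of the $k$ largest offers. The game is \emph{finite} if $v$ vanishes outside a bounded interval. In that case we ignore the points outside this interval and write $\Alg(\G)$ for the gambler's optimal expected reward. A \emph{stream game} is a game with $n=0$.

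For a stream and a running reward, define
\[
\Lambda(z)=|\{u:v(u)>z\}|,\qquad h(x)=H+\int_x^\infty\Lambda(z)\,dz,\qquad R(\lambda)=H+\int_0^\lambda v(u)\,du .
\]
Every continuous, convex, non-increasing function $h:[0,\infty)\to[0,\infty)$ arises in this way, and $R(\lambda)=\min_{x\ge0}(h(x)+\lambda x)$ for $\lambda>0$. Let $N(z)\sim\Poi(\Lambda(z))$ be the number of stream offers above $z$. Let $\Gamma$ be the $k$-th smallest index, which is a sum of $k$ independent standard exponentials. A point of index $u$ is among the first $k$ with probability $\Prob[\Gamma>u]$. So a stream game satisfies
\begin{equation}\label{eq:opt}
\Opt=H+\int_0^\infty\E[\min\{N(z),k\}]\,dz=\E[R(\Gamma)].
\end{equation}
The minimum defining $R(\lambda)$ is attained in $[0,h(0)/\lambda]$, and $R\le h(0)$. Hence, for every positive random variable $Y$,
\begin{equation}\label{eq:conv}
h_m\to h\text{ uniformly on compact sets}\quad\Longrightarrow\quad\E[R_m(Y)]\to\E[R(Y)].
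\end{equation}

The first lemma turns games back into instances.

\begin{lemma}\label{lem:approx}
Let $\G$ be a finite game with $n$ individual offers and $\Opt(\G)>0$, and let $\varepsilon>0$. There is an instance $I$, consisting of $n$ copies of one distribution and some copies of a second, with $\Alg(I)/\Opt(I)\le\Alg(\G)/\Opt(\G)+\varepsilon$. For $n=1$, the same holds if the gambler is told the order in $I$ and the arrival time of the individual offer in $\G$.
\end{lemma}

\begin{proof}
Capping all values at a large constant $K$ does not increase $\Alg$ and changes $\Opt$ arbitrarily little. So assume that all values are at most $K$.

Next, we replace the bonuses and the running reward by \emph{prizes}. Independently with probability $\delta$, each individual offer takes the value $b/\delta$. We also add stream offers of value $H/\delta$ at rate $\delta$. The prophet takes his usual offers if no prize occurs, and the prize if exactly one occurs. So he earns at least $\Opt(\G)-O(\delta)$.

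Given a policy for the new game, run it in $\G$ as if no prize occurred. The two runs agree until the first prize. Hence the reward in the new game is at most the sum of four terms:
\begin{itemize}
\item the offers accepted in $\G$;
\item the prizes that arrive while the run in $\G$ has an unsold unit;
\item $kK$, if some prize occurs;
\item all prizes, if at least two occur.
\end{itemize}
The run in $\G$ is independent of the prizes. So the second term has the same mean as the bonuses and running reward collected in $\G$. The last two terms have mean $O(\delta)$.

It remains to treat a finite game with bounded values and $b=H=0$. Divide $[0,1]$ into $M$ equal intervals. For each interval create a \emph{slot}, whose value is that of the first stream offer in the interval, or $0$ if there is none. The slots are i.i.d. Let $I$ consist of the slots and the individual offers.

List the slots chronologically, with random labels, and put each individual offer just before the slot of its interval. Given that the individual offers lie in distinct intervals, this order is uniform among the orders in which each of them is directly followed by a slot. Thus it is within total variation distance $o(1)$ of a uniform order as $M\to\infty$, and it is independent of the values.

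With probability $1-o(1)$, no interval contains two arrivals. Then the gambler in the game can present the list online to a policy for $I$, showing an empty slot when its interval ends, and copy the decisions. If $n=1$ and she knows the arrival time, she can also announce the order at the start. As the values are bounded, $\Alg(I)\le\Alg(\G)+o(1)$ and $\Opt(I)=\Opt(\G)+o(1)$.
\end{proof}

\section{Structure of an Optimal Decision Procedure}\label{sec:structure}
Consider a stream game, and extend $h$ by $h(x)=h(0)$ for $x<0$. Let $s$ denote the remaining time. Define $V_0=0$ and, for $1\le j\le k$,
\begin{equation}\label{eq:ode}
V_j(0)=0,\qquad V_j'(s)=h(\Delta_j(s)),\qquad\text{where }\Delta_j=V_j-V_{j-1}.
\end{equation}
A solution exists because $h$ is bounded and continuous, and it is unique by part (i) of the next lemma. Put $U=V_k(1)$. The \emph{threshold policy} accepts an offer at time $t$, with $j$ units unsold, if and only if its value exceeds $\Delta_j(1-t)$. For any policy, $J_t$ denotes the number of unsold units at time $t$.

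\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item[(i)] Let $V$ and $\tilde V$ satisfy the differential equations in \eqref{eq:ode} on $[s_0,1]$, for functions $h$ and $\tilde h$. Let $\varepsilon,\eta\ge0$. Suppose $h\le\tilde h+\varepsilon$ on the range of the $\Delta_j$, and $V_j(s_0)\le\tilde V_j(s_0)+\eta$ for all $j$. Then $V_j(s)\le\tilde V_j(s)+\eta+\varepsilon s$ on $[s_0,1]$.
\item[(ii)] If $v\not\equiv0$, then each $\Delta_j$ is strictly increasing, and $0<\Delta_k(s)<\dots<\Delta_1(s)\le s\,h(0)$ for $s>0$.
\item[(iii)] If $\Lambda\ge a$ on $[0,y)$, then $\Delta_j(s)\ge y\,\Prob[\Poi(as)\ge j]$. This remains true if the $\Delta_j$ are increased at some time and the differential equations are continued from there.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts follow by induction on $j$.

(i) If $V_j>\tilde V_j+\eta+\varepsilon s$ at some $s$, then $\Delta_j>\tilde\Delta_j$ there, and so $V_j'\le\tilde V_j'+\varepsilon$. Hence the bound is never crossed.

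(ii) We have $\Delta_1'=h(\Delta_1)\le h(0)$, and $\Delta_j'=h(\Delta_j)-h(\Delta_{j-1})$ for $j\ge2$. Let $y^*=\sup v$. If $y^*<\infty$, then $h(x)-H=O(y^*-x)$ as $x\uparrow y^*$. So $\Delta_j$ never reaches $y^*$ when $j\ge2$, or when $j=1$ and $H=0$. In particular $\Delta_1'>0$. For $j\ge2$ and $s>0$, whenever $\Delta_j\ge\Delta_{j-1}$ we have $\Delta_j'\le0<\Delta_{j-1}'$. Thus $\Delta_j<\Delta_{j-1}$ for $s>0$. It follows that $\Delta_j$ is non-decreasing, and then that $\Delta_j'=\int_{\Delta_j}^{\Delta_{j-1}}\Lambda>0$.

(iii) Put $m_j(s)=y\,\Prob[\Poi(as)\ge j]$, so that $m_0=y$. Whenever $\Delta_j<m_j$, we have
\[
\Delta_j'\ge h(m_j)-h(m_{j-1})\ge a(m_{j-1}-m_j)=m_j'.\qedhere
\]
\end{proof}

The next lemma bounds the gambler in one game by the functions $V_j$ of another.

\begin{lemma}\label{lem:account}
Let $V$ solve \eqref{eq:ode} for $h$. Consider a finite game whose stream and running reward have the function $\tilde h$. Suppose it has at most one individual offer $Z$, without bonus, whose arrival time $T$ is revealed at the start. Put $f_Z(x)=\E[(Z-x)^+]$. The expected reward of any policy is at most
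\[
U+\E\int_0^1(\tilde h-h)\bigl(\Delta_{J_t}(1-t)\bigr)\,dt+\E\Bigl[f_Z\bigl(\Delta_{J_{T-}}(1-T)\bigr)\Bigr].
\]
Here terms with no unsold unit are zero, and the last term is absent if there is no individual offer.
\end{lemma}

\begin{proof}
Consider the reward collected so far plus $V_{J_t}(1-t)$. This quantity starts at $U$ and ends at the total reward. While a unit is unsold, write $\Delta=\Delta_{J_t}(1-t)$. The passage of time lowers $V_{J_t}(1-t)$ at rate $h(\Delta)$. Accepting a value $x$ changes the quantity by $x-\Delta$. So the stream and the running reward contribute at expected rate at most $\tilde h(\Delta)$. Since $Z$ is independent of the past, it contributes at most $f_Z(\Delta)$ in expectation.
\end{proof}

In a finite stream game, the threshold policy attains equality for $\tilde h=h$. It is therefore optimal, and $\Alg=U$. The same calculation gives an optimal policy when there is one individual offer at a known time $T$. We solve \eqref{eq:ode} up to $s=1-T$, increase each $V_j$ by $f_Z(\Delta_j)$, and continue. The offer $Z$ faces the thresholds from before this jump. The jump does not decrease any $\Delta_j$, because $f_Z$ is non-negative and non-increasing.

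We also need that a small change of the thresholds rarely changes the run.

\begin{lemma}\label{lem:stable}
Fix a stream game with $v\not\equiv0$, and fix $s_0>0$. Consider a second run on the same Poisson points. Suppose that until time $1-s_0$ it accepts only stream points, and that with $j$ units unsold it decides like the threshold policy on every point $(t,u)$ with $|v(u)-\Delta_j(1-t)|>\varepsilon$. Then the two runs agree until time $1-s_0$, except with a probability that tends to $0$ with $\varepsilon$, uniformly over such second runs.
\end{lemma}

\begin{proof}
The probability is at most $\sum_j\int_{s_0}^1|\{u:|v(u)-\Delta_j(s)|\le\varepsilon\}|\,ds$. For small $\varepsilon$, each integrand is at most $\Lambda(\Delta_k(s_0)/2)<\infty$. As $\Delta_j$ is strictly increasing, the integrand tends to $0$ for all but countably many $s$. Dominated convergence finishes the proof.
\end{proof}

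Finally, consider a game with $v\equiv0$. Let $W_j(m,s)$ be the optimal expected reward with $j$ units, $m$ pending offers and remaining time $s$. Put $\theta_j=W_j-W_{j-1}$.

\begin{lemma}\label{lem:individual}
It is optimal to accept an offer if and only if its value exceeds $\theta_j(m,s)$, where $m$ counts the offers pending after it. Moreover, $\theta_1\ge\dots\ge\theta_k\ge0$ and $\theta_j(m+1,s)\ge\theta_j(m,s)$.
\end{lemma}

\begin{proof}
For the induction, allow the pending offers to have different laws and bonuses. If none is pending, then $\theta_1=Hs$ and $\theta_j=0$ for $j\ge2$. Otherwise, let the next offer have value $X$ and bonus $b$, and let it arrive with remaining time $r$. Let $\theta_j'$ be the thresholds of the other offers at $r$. Backward induction gives the acceptance rule, together with
\[
\theta_1=\E\bigl[H(s-r)+b+\max\{X,\theta_1'\}\bigr],\qquad\theta_j=\E\bigl[\operatorname{median}\{X,\theta_j',\theta_{j-1}'\}\bigr]\quad(j\ge2).
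\]
These formulas preserve the order of the thresholds, and they are monotone in $X$, $b$ and $\theta'$. So replacing one offer by the constant $0$ without bonus does not increase any threshold. Such an offer has no effect on the optimal rewards, so we may delete it.
\end{proof}

\section{A Separation from the Poisson Limit}\label{sec:poisson}
Let $\beta$ be the infimum of $\Alg/\Opt$ over finite stream games with $\Opt>0$. In this section we prove the following.

\begin{theorem}\label{thm:poisson}
There is an instance, consisting of one offer and a number of further i.i.d.\ offers, on which the gambler earns strictly less than $\beta\cdot\Opt$ even if she is told the order in advance. In particular, $\rho_k'<\beta$.
\end{theorem}

For integers $L\ge1$, let $\beta_L$ be the infimum over stream games with $v=0$ on $[L,\infty)$. Then $\beta_L\downarrow\beta$, and
\[
0<\beta\le\beta_1<1 .
\]
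For the lower bound, accepting the points of index at most $1$ earns at least $(1-1/e)R(1)$, whereas $\Opt\le(k+1)R(1)$ by \eqref{eq:opt} and concavity. For the upper bound, take $H=1$ and $v=1$ on $(0,1)$. With positive probability exactly $k$ offers arrive, all before time $1/2$. The gambler then loses an offer or at least half of the running reward.

We first find a worst stream game in which low offers are not too frequent.

\begin{lemma}\label{lem:worst}
There are a stream game with $\Opt=1$, $U=\beta$ and $v\not\equiv0$, and a constant $C$, such that $\Lambda(z)\le2+4\log^+(C/z)$ for all $z>0$.
\end{lemma}

\begin{proof}
Fix $L$ and normalize $\Opt=1$. The functions $h$ in the class defining $\beta_L$ are $L$-Lipschitz. They satisfy $h(0)=R(L)\le L\,R(1)\le L/\Prob[\Gamma\ge1]$. By the Arzel\`a--Ascoli theorem, \eqref{eq:conv} and Lemma~\ref{lem:ode}(i), some game attains $\beta_L$. It has $v\not\equiv0$, since $\beta_L<1$. Let $p=\Prob[J_1\ge1]$ under its threshold policy. We derive three bounds that do not depend on $L$.

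\emph{Step 1: $p\ge1-\beta_1$.} Replace $v$ by $(v-\varepsilon)^+$, and mark the quantities of the new game by $\varepsilon$. Let $a_\varepsilon$ be the expected number of offers accepted by its threshold policy. The same decisions earn $U_\varepsilon+\varepsilon a_\varepsilon$ in the original game. By minimality,
\[
\varepsilon a_\varepsilon\le U-U_\varepsilon\le\beta_L(\Opt-\Opt_\varepsilon)\le\beta_1k\varepsilon .
\]
Values and thresholds change by $O(\varepsilon)$, by Lemma~\ref{lem:ode}(i). An offer arrives after time $1-s_0$ with probability at most $Ls_0$. So Lemma~\ref{lem:stable}, with $s_0$ arbitrarily small, shows that the two runs agree with probability tending to $1$. Hence $k-\E[J_1]\le\beta_1k$, and $p\ge\E[J_1]/k\ge1-\beta_1$.

\emph{Step 2: $h(0)\le1/p$.} Put $\varphi_j(t)=h(\Delta_j(1-t))$ and $\varphi_0=0$. With $j$ units unsold, sales occur at rate $\lambda_j(t)=\Lambda(\Delta_j(1-t))$. By \eqref{eq:ode}, the Lipschitz functions $\varphi_j$ satisfy $\varphi_j'=\lambda_j(\varphi_j-\varphi_{j-1})$ almost everywhere. So $\E[\varphi_{J_t}(t)]$ is constant in $t$, and at $t=1$ it equals $p\,h(0)$. The expected reward rate in state $j$ is $\varphi_j+\lambda_j\Delta_j\ge\varphi_j$. Thus $p\,h(0)\le U\le1$.

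\emph{Step 3: $v$ decays exponentially.} Fix $\lambda\ge1$, and note that $v(\lambda)\le h(0)$. Multiply $v$ by $1-\varepsilon$ on $[\lambda,\infty)$. By \eqref{eq:opt}, the prophet loses at most $\varepsilon\,h(0)\,\E[(\Gamma-\lambda)^+]$.

The new thresholds are at most $s\,h(0)$. So during the last $\tau=(1-\varepsilon)v(\lambda+1)/h(0)$ units of time, the new threshold policy accepts every point with index in $[\lambda,\lambda+1]$, provided a unit is unsold. It accepts at least $p_\varepsilon\tau$ such points in expectation, and $p_\varepsilon\to p$ as in Step~1. Each of them is worth at least $\varepsilon v(\lambda+1)$ more in the original game. Using minimality as before and letting $\varepsilon\to0$ gives
\[
\frac{p\,v(\lambda+1)^2}{h(0)}\le h(0)\,\E[(\Gamma-\lambda)^+]\le h(0)\,2^ke^{-\lambda/2}.
\]
The last step uses $x^+\le e^{x/2}$ and $\E[e^{\Gamma/2}]=2^k$. Hence $v(u)\le Ce^{-u/4}$ for $u\ge2$, with $C$ independent of $L$. This gives the stated bound on $\Lambda$.

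The bound on $\Lambda$ is integrable at $0$, so the minimizers $h$ for $L=1,2,\dots$ are equicontinuous. They are bounded by Steps~1 and~2. A subsequence therefore converges uniformly on compact sets, and the limit satisfies the same bound on $\Lambda$. By \eqref{eq:conv} and Lemma~\ref{lem:ode}(i), the limit has $\Opt=1$ and $U=\beta$. Since $\beta<1$, it has $v\not\equiv0$.
\end{proof}

We fix this game for the rest of the section. Choose $a\in(0,1)$ with $v(a)>0$. By Lemma~\ref{lem:ode}(iii), there is $c>0$, depending only on $a$ and $v(a)$, such that
\begin{equation}\label{eq:lower}
\Delta_j(s)\ge cs^k\qquad\text{for all }j\text{ and all }s\in[0,1].
\end{equation}
By Lemma~\ref{lem:worst},
\begin{equation}\label{eq:integrable}
\int_0^1\Lambda(cs^k)\,ds<\infty .
\end{equation}
So the threshold policy is well defined on all of $[0,1]$. Let $\pi_j=\Prob[J_1=j]$ under this policy. Then
\[
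\pi_k=\exp\Bigl(-\int_0^1\Lambda(\Delta_k(s))\,ds\Bigr)>0 .
\]
We measure the use of an extra offer of value $y$, to the gambler and to the prophet, by
\[
w(y)=\int_0^1(y-\Delta_k(s))^+\,ds\qquad\text{and}\qquad B(y)=\int_0^y\Prob[N(z)\le k-1]\,dz .
\]
Put $\alpha(L)=w(v(L))$.

\begin{lemma}\label{lem:firstorder}
We have $w(y)\ge\beta B(y)$ for all $y>0$. Moreover, $\alpha$ is positive, and there are arbitrarily large integers $L$ with $\alpha(L+1)\ge e^{-2k-1}\alpha(L)$.
\end{lemma}

\begin{proof}
Delete the points of index at least $L'$, and add stream offers of value $y$ at rate $\varepsilon$. The result is a finite stream game. By Lemma~\ref{lem:account} and $\Delta_j\ge\Delta_k$, the gambler earns at most $\beta+\varepsilon w(y)$ in it. As $L'\to\infty$, its benchmark tends to at least $1+(1-e^{-\varepsilon})B(y)$, by \eqref{eq:opt}. The definition of $\beta$ gives $\varepsilon w(y)\ge\beta(1-e^{-\varepsilon})B(y)$. Letting $\varepsilon\to0$ proves the first claim.

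By \eqref{eq:lower}, we have $w(y)\le y\,(y/c)^{1/k}$. If $y>2v(\lambda)$, then $\Lambda\le\lambda$ on $[y/2,y]$, and so $B(y)\ge ye^{-\lambda}/2$. Combining these bounds and letting $y\downarrow2v(\lambda)$ yields
\[
2v(\lambda)\ge c\,(\beta/2)^ke^{-k\lambda}.
\]
Since $\Delta_k(s)\le s\,h(0)$, we also have $w(y)\ge y^2/(2h(0))$ for $y\le h(0)$. Hence $\alpha(L)\ge c'e^{-2kL}$ for $L\ge1$ and a constant $c'>0$. So $\alpha$ cannot shrink by the factor $e^{-2k-1}$ at every large integer.
\end{proof}

We now describe the modification. For $L\ge1$ and $L'>L+1$, define the finite game $\G_{L,L'}$ as follows. Delete the points with index in the \emph{band} $[L,L+1)$, and those of index at least $L'$. Add one individual offer $Z$, without bonus, distributed as the largest value in the band. That is, $Z=v(L+\xi)$ if $\xi<1$ and $Z=0$ otherwise, where $\xi$ is a standard exponential. We reveal the arrival time $T$ of $Z$ at the start.

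\begin{lemma}\label{lem:gambler}
There are numbers $\delta_L\to0$, independent of $L'$, such that for large $L$,
\[
\Alg(\G_{L,L'})\le\beta-\frac{\pi_k}{e}\,\alpha(L+1)+2k\,\delta_L\,\alpha(L).
\]
\end{lemma}

\begin{proof}
Put $x=v(L)$ and $s_L=(x/c)^{1/k}$. Both tend to $0$ as $L\to\infty$. Consider the optimal policy for $\G_{L,L'}$ described after Lemma~\ref{lem:account}. Its thresholds have two properties, for every value of $T$.
\begin{itemize}
\item They satisfy \eqref{eq:lower}, by Lemma~\ref{lem:ode}(iii), because the points of index at most $a$ remain. In particular, $Z$ is rejected if $T<1-s_L$.
\item They differ from the $\Delta_j$ by at most $2(x+\int_L^\infty v)$, by Lemma~\ref{lem:ode}(i). Indeed, the deletions lower $h$ by at most $\int_L^\infty v$, and the jump is at most $x$.
\end{itemize}

We claim that there are $\delta_L\to0$ such that, for all $j$ and all $t\ge1-s_L$,
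\begin{equation}\label{eq:law}
\bigl|\Prob[J_{t-}=j\mid T=t]-\pi_j\bigr|\le\delta_L\qquad\text{and}\qquad\bigl|\Prob[J_t=j]-\pi_j\bigr|\le\delta_L .
\end{equation}
To see this, couple the run with the threshold policy of the original game, and fix $s_0>0$. For large $L$ we have $s_L<s_0$ and $x<\Delta_k(s_0)$. Then neither run accepts $Z$ or a deleted point before time $1-s_0$. By Lemma~\ref{lem:stable}, the runs agree until that time with probability $1-o(1)$, uniformly in $T$ and $L'$. Afterwards, each run accepts a stream offer with probability at most $\int_0^{s_0}\Lambda(cs^k)\,ds$. By \eqref{eq:integrable}, this is small when $s_0$ is small. Finally, $Z$ is accepted with probability at most $s_L$, and accepting it does not affect $J_{T-}$. This proves \eqref{eq:law}.

The band and the offer $Z$ have the excess functions
\[
f(z)=\int_0^1(v(L+u)-z)^+\,du\qquad\text{and}\qquad f_Z(z)=\int_0^1e^{-u}(v(L+u)-z)^+\,du .
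\]
We have $0\le f_Z\le f$, and the new stream satisfies $\tilde h\le h-f$. Both $f$ and $f_Z$ vanish at $\Delta_j(s)$ when $s\ge s_L$. Write $S_j(g)=\int_0^1g(\Delta_j(s))\,ds$, and note that $S_j(f)\le S_k(f)$. Lemma~\ref{lem:account} and \eqref{eq:law} give
\begin{align*}
\Alg(\G_{L,L'})-\beta&\le\sum_{j=1}^k\bigl((\pi_j+\delta_L)S_j(f_Z)-(\pi_j-\delta_L)S_j(f)\bigr)\\
&\le-\pi_kS_k(f-f_Z)+2k\,\delta_LS_k(f).
\end{align*}
Since $\alpha$ is non-increasing,
\[
S_k(f)=\int_0^1\alpha(L+u)\,du\le\alpha(L),\qquad S_k(f-f_Z)=\int_0^1(1-e^{-u})\,\alpha(L+u)\,du\ge\frac{\alpha(L+1)}{e}.\qedhere
\]
\end{proof}

The prophet loses much less.

\begin{lemma}\label{lem:prophet}
We have $\displaystyle\lim_{L'\to\infty}\Opt(\G_{L,L'})\ge1-\frac{ek}{\beta L}\,\alpha(L)$.
\end{lemma}

\begin{proof}
In the limit, the only change is that the band is replaced by its maximum. Fix a level $z<v(L)$, as higher levels are unaffected. Write $N(z)=N_0+N_1$, where $N_1$ counts the points in the band. The two terms are independent, $\E[N_1]\le1$, and $\Lambda(z)\ge L$. The loss at level $z$ is
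\[
\min\{N_0+N_1,k\}-\min\{N_0+\min\{N_1,1\},k\}\le N_1\cdot\mathbf 1[N_0\le k-2].
\]
As $\Prob[N_1=0]\ge1/e$, its mean is at most
\[
\Prob[N_0\le k-2]\le e\,\Prob[N(z)\le k-2]\le\frac{ek}{L}\,\Prob[N(z)\le k-1].
\]
The last step uses $\Prob[N(z)=i]=\frac{i+1}{\Lambda(z)}\Prob[N(z)=i+1]$. Integrating over $z$ bounds the total loss by $\frac{ek}{L}B(v(L))$. The claim follows from Lemma~\ref{lem:firstorder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $L$ be one of the large integers from Lemma~\ref{lem:firstorder}. By Lemmas~\ref{lem:gambler} and~\ref{lem:prophet},
\[
\limsup_{L'\to\infty}\bigl(\Alg(\G_{L,L'})-\beta\,\Opt(\G_{L,L'})\bigr)\le\Bigl(-\pi_ke^{-2k-2}+2k\delta_L+\frac{ek}{L}\Bigr)\alpha(L).
\]
The right-hand side is negative for large $L$. So some $\G_{L,L'}$ has a ratio below $\beta$, even with $T$ revealed. Lemma~\ref{lem:approx} turns this game into the required instance.
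\end{proof}

\section{A Separation for Every Input Length}
Theorem~\ref{thm:poisson} will cover long i.i.d.\ sequences. The infimum $\gamma_k$ also ranges over short ones, and we treat these next.

\begin{theorem}\label{thm:finite}
For every $n$, we have $\rho_k'<\gamma_{k,n}$.
\end{theorem}

Since $\rho_k'<\beta<1$, we may assume $\gamma_{k,n}<1$. This implies $n>k$. Consider games with $n$ individual offers distributed as $X$, with bonus $b$, and with $v\equiv0$ and $H=0$. We call them \emph{plain}. In a plain game the remaining time is irrelevant. With $g(x)=b+\E[(X-x)^+]$, Lemma~\ref{lem:individual} gives
\begin{equation}\label{eq:plain}
W_j(m+1)=W_j(m)+g(\theta_j(m)),\qquad\Alg=W_k(n).
\end{equation}

\begin{lemma}\label{lem:plain}
There is a plain game with $\Alg\le\gamma_{k,n}\Opt$ in which $b>0$ and $X$ is not constant.
\end{lemma}

\begin{proof}
Take a minimizing sequence of i.i.d.\ instances with $\E[X]=1$. Their functions $g$ are convex, non-increasing and $1$-Lipschitz, with $g(0)=1$. A subsequence converges uniformly on compact sets. The limit is the function $g$ of a plain game, with $b=\lim_{x\to\infty}g(x)$.

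The gambler's value converges by \eqref{eq:plain}. For the prophet, put $R(q)=\min_{x\ge0}(g(x)+qx)$. This is $b$ plus the integral of the upper quantile function of $X$ over $(0,q)$. So $\Opt=n\,\E[R(Y)]$, where $Y$ is the $k$-th smallest of $n-1$ independent uniforms. The benchmark therefore converges by \eqref{eq:conv}, and the limit game has ratio $\gamma_{k,n}$.

A plain game with constant $X$ has ratio $1$, because accepting the last $k$ offers also collects every bonus. So $X$ is not constant. Let $z=W_1(n-1)$. We claim that $g(z)>0$. This is clear if $b>0$. If $b=0$, then $z$ is at most the expected maximum of $n-1$ offers, which is less than the essential supremum of $X$.

Now replace $X$ by $\min\{X,z\}$ and $b$ by $g(z)$. This leaves $g$ unchanged on $[0,z]$. By Lemma~\ref{lem:individual}, all thresholds used in \eqref{eq:plain} lie in this interval, so $\Alg$ is unchanged. The benchmark does not decrease, since the excess above $z$ is now paid for all $n$ offers. The new game has a positive bonus and ratio at most $\gamma_{k,n}<1$. In particular, its offers are again not constant.
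\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\G$ be the game from Lemma~\ref{lem:plain}, and let $\mu$ be the expected minimum of $k$ copies of $X$. As $X$ is not constant, we can choose $\varepsilon\in(0,b)$ so small that $H=n\varepsilon$ satisfies
\[
\Prob[X<\mu-H]>0\qquad\text{and}\qquad\Prob[X>H]>0 .
\]
Let $\G'$ be the game with bonus $b-\varepsilon$ and running reward $H$. It has the same benchmark as $\G$. By Lemma~\ref{lem:approx}, it suffices to show that $\Alg(\G')<\Alg(\G)$.

Take the optimal policy for $\G'$ from Lemma~\ref{lem:individual}. Fix all values and the arrival times of offers $2,\dots,n$. Let $J_t^\tau$ be the number of unsold units at time $t$ if offer $1$ arrives at time $\tau<t$. Let $J_t^\infty$ be this number if offer $1$ is still pending. The two runs agree before $\tau$. Afterwards, the second run has one more pending offer. So whenever both have the same number of units, its threshold is at least as high. It follows that $J_t^\tau\le J_t^\infty$.

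Now use this policy in $\G$. Compared with $\G'$, it gains $\varepsilon$ for each offer that arrives while a unit is unsold, and it loses the running reward. By symmetry among the offers,
\begin{align}
\Alg(\G)-\Alg(\G')&\ge H\int_0^1\bigl(\Prob[J_t^\infty\ge1]-\Prob[J_t\ge1]\bigr)\,dt\notag\\
&=H\int_0^1\!\!\int_0^t\Prob\bigl[J_t^\infty\ge1,\ J_t^\tau=0\bigr]\,d\tau\,dt.\label{eq:block}
\end{align}

It remains to show that \eqref{eq:block} is positive. We use two bounds on the thresholds of $\G'$. If there are at least as many units as pending offers, the gambler can collect all these offers and their bonuses. With $k-1$ units and $k$ pending offers, she must give up at least the smallest offer. The running reward is always at most $H$. Together with Lemma~\ref{lem:individual}, this gives
\[
\theta_k(m,s)\ge\mu-H\quad(m\ge k),\qquad\theta_j(j-1,s)\le H\quad(1\le j\le k).
\]
The following event has positive probability. Offers $2,\dots,n$ all arrive before time $1/3$. The first $n-k$ of them have values below $\mu-H$. The other $k-1$, and offer $1$, have values above $H$.

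On this event, let $1/3<\tau<2/3<t$. The first $n-k$ offers are rejected and the next $k-1$ are accepted, so $J_t^\infty=1$. If offer $1$ arrives at time $\tau$, it is accepted, so $J_t^\tau=0$. Thus \eqref{eq:block} is positive.
\end{proof}

The last lemma connects long sequences with stream games.

\begin{lemma}\label{lem:large}
For every $n$, we have $\gamma_{k,n}\ge\beta\,\dfrac{\sqrt n-1}{\sqrt n+1}$.
\end{lemma}

\begin{proof}
Fix a distribution. Let $A(m)$ and $P(m)$ be the values of the gambler and the prophet for $m$ i.i.d.\ offers. Both are non-decreasing in $m$.

For $m\ge n$, a gambler with $n$ offers can place them at random among $m$ positions and simulate the others. So $A(n)\ge\frac nmA(m)$. For $m\le n$, a random subset of $m$ offers contains each of the $k$ largest with probability $m/n$. So $P(m)\ge\frac mnP(n)$.

Now consider the finite stream game with $H=0$ and $N\sim\Poi(n)$ offers from this distribution. Revealing $N$ can only help the gambler, and $\E|N-n|\le\sqrt n$. Therefore
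\[
(1+n^{-1/2})A(n)\ge\E[A(N)]\ge\beta\,\E[P(N)]\ge\beta(1-n^{-1/2})P(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:poisson}, we have $\rho_k'<\beta$. By Lemma~\ref{lem:large}, there is $n_0$ such that $\gamma_{k,n}\ge(\rho_k'+\beta)/2$ for all $n\ge n_0$. By Theorem~\ref{thm:finite}, each of the finitely many remaining numbers $\gamma_{k,n}$ exceeds $\rho_k'$. Hence $\gamma_k>\rho_k'$. The inequality $\rho_k\le\rho_k'$ holds by definition.
\end{proof}

\section{Conclusion}
We have shown that, for every number of units, a random arrival order gives a strictly weaker guarantee than identically distributed offers. Two distinct distributions suffice for the separation. Compared with the Poisson limit, one exceptional offer suffices, even if its position is known.

The proof uses compactness. It gives no explicit bound on $\gamma_k-\rho_k$, and it would be interesting to determine how this difference decays with $k$. The proof also does not locate the ratio of a gambler who may choose the order, which lies between $\rho_k$ and $\gamma_k$. That ratio equals $\gamma_k$ for $k=1$~\cite{PT,Li,SinghalFree}. Whether the same is true for larger $k$ remains open.

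\end{document}
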